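\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\II{\mathcal{I}}
\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\SS{\mathcal{S}}
\def\WW{\mathcal{W}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Pointed Curves on Fano Threefolds and Unirationality}
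\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space $\MM_{g,n}$ of pointed curves is unirational for $g=12$, $n\leq 7$ and for $g=13$, $n\leq 4$. In genus $12$ the curves are obtained from objects in the Kuznetsov component of an intersection of two quadrics in $\P^5$, and the marked points are controlled by specializing such an object to a sum of ideal sheaves of lines. As a consequence, we get new unirational components of Hilbert schemes of curves, and the density of genus $12$ curves over $\Q$ with seven rational points.
\end{abstract}

\section{Introduction}

One of the oldest problems about algebraic curves is to write down the general curve of genus $g$ by equations depending on free parameters, in other words, to decide whether $\MM_g$ is unirational. The answer is positive for $g\leq 10$ by Severi, and for $11\leq g\leq 14$ by the work of Sernesi, Chang and Ran, and Verra (see \cite{Ser,CR,Ver}). It is negative for large $g$ by \cite{HM}. The transition is still being explored; for instance, $\MM_{16}$ was only recently shown to be uniruled in \cite{FV}.

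A similar transition occurs in a fixed genus when the number of marked points grows (see \cite{Log}). In genus $12$ and $13$, Keneshlou and Tanturri proved in \cite{KT} that $\MM_{12,n}$ is unirational for $n\leq 4$ and that $\MM_{13,n}$ is unirational for $n\leq 3$. Beyond these values, Benzo showed in \cite{Ben} that $\MM_{12,5}$ is uniruled, and Agostini and Barros showed in \cite{AB} that $\MM_{12,6}$, $\MM_{12,7}$, $\MM_{13,4}$ and $\MM_{14,3}$ are uniruled. To our knowledge, the unirationality of these five spaces has remained open.

Curves of genus $12$ are also related to derived categories. Let $X\subset\P^5$ be a smooth complete intersection of two quadrics. By \cite{BO} there is a semiorthogonal decomposition
\[\Db(X)=\langle\Ku(X),\OO_X,\OO_X(1)\rangle,\]
whose \emph{Kuznetsov component} $\Ku(X)$ is equivalent to the derived category of a curve of genus $2$. Cho, Kim and Lee used this equivalence in \cite{CKL} to describe Ulrich bundles on $X$, and they related those of rank $3$ to curves of degree $15$ and genus $12$.

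In this paper we settle four of the five cases above. Our main result is proved by working in $\Ku(X)$.

\begin{thm}[Theorem \ref{thm:12}]\label{thm:main12}
The moduli space $\MM_{12,n}$ is unirational over $\Q$ for every $n\leq 7$.
\end{thm}

The general curve of genus $12$ is the locus where two sections $s_1,s_2$ of a rank $3$ Ulrich bundle $E$ on some $X$ become dependent. To make it pass through a point $p$, we also prescribe the combination of $s_1$ and $s_2$ which vanishes at $p$. This gives three \emph{linear} conditions on the $24$-dimensional space $H^0(E)^{\oplus 2}$, so there is room for seven points. The difficulty is to show that the $21$ conditions are independent at points of a smooth curve of the family. Inside $\Ku(X)$, the object $E(-1)$ specializes to the direct sum of the ideal sheaves of three lines. There the conditions split into three independent blocks, which can be checked by hand.

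The same linear conditions can be imposed on space curves, where a different argument gives their independence.

\begin{thm}[Theorem \ref{thm:13}]\label{thm:main13}
The moduli space $\MM_{13,n}$ is unirational over $\C$ for every $n\leq 4$.
\end{thm}

Thus, in genus $12$ and $13$, unirationality holds in the whole range in which uniruledness was established in \cite{AB}. We do not settle the case of $\MM_{14,3}$, and we do not claim that the bounds $7$ and $4$ are optimal (see Remark \ref{rmk:limit}).

\medskip
\noindent\textbf{Applications.}
Projecting a canonical curve from its marked points, we obtain unirational components of the Hilbert schemes of curves of genus $12$ and degree $15$ in $\P^4$, of genus $12$ and degree $16$ in $\P^5$, and of genus $13$ and degree $20$ in $\P^8$ (Corollary \ref{cor:hilb}). Theorem \ref{thm:main12} also has an arithmetic consequence.

\begin{cor}[Corollary \ref{cor:arith}]
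The curves of genus $12$ over $\Q$ with seven marked rational points, whose Jacobian has Mordell--Weil rank at least $7$, are Zariski dense in $\MM_{12,7}$.
\end{cor}

\noindent\textbf{Related works.}
The use of dependency loci of sections of vector bundles to parametrize curves with general moduli goes back to Chang and Ran \cite{CR}, and their family of curves of genus $13$ is the input for Theorem \ref{thm:main13}. Imposing marked points by linear conditions is a standard device, used for example in \cite{Log}, and in \cite{KT} together with liaison. What we change is the linear space on which the conditions are imposed.

The correspondence between Ulrich bundles and arithmetically Cohen--Macaulay curves was studied on cubic threefolds in \cite{CH}, with an appendix by Gei\ss{} and Schreyer, and on intersections of two quadrics in \cite{CKL}. Viewing Ulrich bundles as deformations of sums of ideal sheaves of lines in a Kuznetsov component is an idea we take from \cite{LMS} and \cite{CKL}. Without marked points, the unirationality of the space of $7$-gonal curves of genus $12$ is due to Gei\ss{} \cite{Gei}; we do not use it. For a related approach to moduli of curves through matrix factorizations, see \cite{Sch}.

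\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:prelim} contains the construction of a vector bundle from a curve, a criterion for unirationality (Proposition \ref{prop:criterion}), and the facts we need about $\Ku(X)$. In Section \ref{sec:12} we verify the criterion in genus $12$; the key step is Proposition \ref{prop:split}. We treat genus $13$ in Section \ref{sec:13} and the applications in Section \ref{sec:appl}. Unless a field of definition is specified, we work over $\C$.

\section{Dependency loci and the Kuznetsov component}\label{sec:prelim}

We first recall how a curve in a Fano threefold gives a vector bundle. Then we reduce the unirationality of a space of pointed curves to a statement at a single point of a parameter space. The last part concerns the intersection of two quadrics.

\subsection{Curves and vector bundles}\label{sec:serre}

Let $X$ be either $\P^3$ or a smooth complete intersection of two quadrics in $\P^5$. We write $\omega_X=\OO_X(-\iota)$, so $\iota=4$ or $\iota=2$. In both cases $H^1(\OO_X(m))=H^2(\OO_X(m))=0$ for every $m$.

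Let $E$ be a vector bundle of rank $r+1$ on $X$. A morphism $s\colon\OO_X^{\oplus r}\to E$ is the same as a section of $E\boxtimes\OO(1)$ on $X\times\P^{r-1}$. We denote its zero scheme by
\[Z_s=\{(p,t)\;:\;s(t)\text{ vanishes at }p\}\subset X\times\P^{r-1}.\]
It is the projectivization of the cokernel of $s^\vee$, and its expected dimension is $1$.

Conversely, let $C\subset X$ be a smooth connected curve, with ideal sheaf $\II_C$ in $X$. Set $A=\omega_C(-1)$, $V=H^0(A)$ and $r=\dim V$. Serre duality gives
\[\Ext^1(\II_C(\iota+1),\OO_X)\cong H^2(\II_C(1))^*\cong H^1(\OO_C(1))^*\cong V,\]
so there is a universal extension
\begin{equation}\label{eq:univ}
0\to V^*\otimes\OO_X\xrightarrow{\;s_C\;}E_C\to\II_C(\iota+1)\to0.
\end{equation}
Dualizing it, we get an exact sequence
\[E_C^\vee\xrightarrow{\;s_C^\vee\;}V\otimes\OO_X\to A\to\mathcal{E}xt^1(E_C,\OO_X)\to0,\]
in which the middle map is the evaluation. Assume that $A$ is globally generated. Then $E_C$ is locally free of rank $r+1$ and the cokernel of $s_C^\vee$ is $A$. Hence $Z_{s_C}\cong C$, and its projection to $\P^{r-1}$ is the morphism defined by $|A|$. For $p\in C$ we denote by $t_p\subset V^*$ the kernel of $s_C$ at $p$, which is a line.

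\subsection{A criterion for unirationality}

Let $k\subset\C$ be a field. We consider the following data over $k$: a geometrically irreducible variety $B$, a smooth family $\XX\to B$ of threefolds as above, and a $B$-flat coherent sheaf $\EE$ on $\XX$ whose fibers $E_b$ have rank $r+1$. We assume that the pushforward of $\EE$ to $B$ is locally free and commutes with base change. The sheaves $E_b$ need not be locally free.

Let $\SS\to B$ be the vector bundle with fibers $H^0(E_b)^{\oplus r}$. Let $\YY\subset\XX\times\P^{r-1}$ be the open subset lying over the locus where $\EE$ is locally free. For $y_1,\dots,y_n\in\YY_b$ there is an evaluation map
\begin{equation}\label{eq:ev}
\ev\colon H^0(E_b)^{\oplus r}\to\bigoplus_{i=1}^n\bigl(E_b\boxtimes\OO(1)\bigr)_{y_i}.
\end{equation}
We denote by $\SS^\circ\subset\SS$ the open set of pairs $(b,s)$ such that $E_b$ is locally free and $Z_s$ is a smooth connected curve of genus $g$. Finally, $\ZZ^\circ_n\to\SS^\circ$ is the $n$-th fiber power of this family of curves.

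\begin{prop}\label{prop:criterion}
Assume the following conditions.
\begin{enumerate}
\item[(a)] The variety $B$ is unirational over $k$, and the generic fiber of $\XX\to B$ is rational over $k(B)$.
\item[(b)] The open set $\SS^\circ$ is not empty and dominates $\MM_g$.
\item[(c)] There are a complex point $(b,s)$ of $\SS$ and points $y_1,\dots,y_n\in\YY_b$ such that $s$ vanishes transversally at each $y_i$ and the map \eqref{eq:ev} is surjective.
\end{enumerate}
Then $\ZZ_n^\circ$ and $\MM_{g,n}$ are unirational over $k$.
\end{prop}

Note that the pair $(b,s)$ in (c) is not required to lie in $\SS^\circ$.

\begin{proof}
Let $\PP$ be the open subset of the $n$-th fiber power of $\YY\to B$ on which \eqref{eq:ev} is surjective. It is not empty by (c). By (a) it is birational to the product of $B$ and a projective space. The kernels of \eqref{eq:ev} form a vector bundle
\[\ZZ=\{(b,s,y_1,\dots,y_n)\;:\;(y_1,\dots,y_n)\in\PP_b,\ s(y_i)=0\text{ for all }i\}\]
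over $\PP$. Hence $\ZZ$ is geometrically irreducible and unirational over $k$.

The projection $\SS\times_B\PP\to\SS$ is smooth, and $\ZZ$ is the zero scheme of a section of a vector bundle of rank $n(r+1)$ on $\SS\times_B\PP$. At the point given by (c), the restriction of this section to the fiber over $(b,s)$ vanishes transversally. So $\ZZ\to\SS$ is smooth at that point, and its image contains a non-empty open set.

Since $\SS$ is irreducible, this image meets $\SS^\circ$. Thus $\ZZ\cap\ZZ_n^\circ$ is not empty, and it is open in both $\ZZ$ and $\ZZ_n^\circ$. The latter is irreducible, so the two varieties are birational. By (b), the variety $\ZZ_n^\circ$ dominates $\MM_{g,n}$.
\end{proof}

\subsection{The Kuznetsov component}\label{sec:ku}

Now let $X\subset\P^5$ be a smooth complete intersection of two quadrics. The rulings of the quadrics containing $X$ are parametrized by a smooth curve $\Gamma$ of genus $2$. Each point $\gamma\in\Gamma$ gives a spinor bundle $S_\gamma$ of rank $2$ on $X$.

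\begin{thm}[\cite{BO}; \cite{Kuz}, Section 5]\label{thm:BO}
A universal family of spinor bundles on $\Gamma\times X$ induces an equivalence $\Phi\colon\Db(\Gamma)\to\Ku(X)$. After a twist and a shift, $\Phi$ gives an isomorphism between $\Pic^0(\Gamma)$ and the variety of lines on $X$, by sending line bundles of degree $0$ to ideal sheaves of lines.
\end{thm}

Given a line $\ell\subset X$, we normalize $\Phi$ by the condition $\Phi(\OO_\Gamma)=\II_\ell$.

\begin{rmk}\label{rmk:field}
If $X$ and $\ell$ are defined over a field $K$ of characteristic zero, then so is $\Phi$. Indeed, the spinor bundles form a family over $\Gamma$ twisted by a Brauer class. By Theorem \ref{thm:BO}, the complex $\RHom(S_\gamma,\II_\ell)$ is one-dimensional for every geometric point $\gamma$. These spaces form a twisted line bundle on $\Gamma$, so the Brauer class is trivial. The normalization is then achieved by twisting with the line bundle $\Phi^{-1}(\II_\ell)$, which is defined over $K$.
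\end{rmk}

A vector bundle $E$ on $X$ is \emph{Ulrich} if $E(-1)$, $E(-2)$ and $E(-3)$ have no cohomology. Such a bundle is globally generated, has no higher cohomology, and satisfies $h^0(E)=4\operatorname{rk}E$ and $\det E=\OO_X(\operatorname{rk}E)$. By definition, $E(-1)$ lies in $\Ku(X)$. With our normalization of $\Phi$, the main theorem of \cite{CKL} in rank $3$ gives the following.

\begin{thm}[\cite{CKL}]\label{thm:CKL}
For a general stable bundle $G$ of rank $3$ and degree $0$ on $\Gamma$, the object $\Phi(G)(1)$ is an Ulrich bundle of rank $3$.
\end{thm}

\section{Ulrich bundles and pointed curves of genus twelve}\label{sec:12}

Here we prove Theorem \ref{thm:main12} by applying Proposition \ref{prop:criterion} with $r=2$ and $n=7$. We begin with a rational family of objects in $\Ku(X)$ which contains both Ulrich bundles and sums of ideal sheaves. The former are used to check condition (b) and the latter to check condition (c).

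\subsection{The parameter space}\label{sec:param}

Let $T$ be the variety of triples $(X,\ell,\ell')$, where $X\subset\P^5$ is a smooth complete intersection of two quadrics and $\ell,\ell'\subset X$ are disjoint lines. Two disjoint lines impose six independent conditions on quadrics. So $T$ is an open subset of a Grassmann bundle, with fiber $\Gr(2,15)$, over an open subset of $\Gr(2,6)^2$. In particular, it is rational over $\Q$.

By Remark \ref{rmk:field}, after shrinking $T$ we have a family of curves $\Gamma$ over $T$ and a family of equivalences $\Phi$ with $\Phi(\OO_\Gamma)=\II_\ell$. We set $N=\Phi^{-1}(\II_{\ell'})\in\Pic^0(\Gamma)$.

The extensions
\begin{equation}\label{eq:ext}
0\to(\omega_\Gamma^{-2})^{\oplus2}\to G\to N\otimes\omega_\Gamma^{4}\to0
\end{equation}
are parametrized by a vector bundle over $T$. Every semistable bundle $G$ of rank $3$ with $\det G=N$ appears in this family. In fact, $G\otimes\omega_\Gamma^2$ is semistable of slope $4>2g(\Gamma)-1$. It is therefore globally generated, and two general sections are everywhere independent.

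We define $B$ as the open subset of this vector bundle where $G$ is semistable and $\Phi(G)(1)$ is a sheaf with no higher cohomology. For $b\in B$ we write $X_b$ for the threefold and $E_b=\Phi(G)(1)$. The sheaves $E_b$ form a flat family.

\begin{lem}\label{lem:B}
The variety $B$ is rational over $\Q$, and the generic fiber of $\XX\to B$ is rational over $\Q(B)$. Moreover:
\begin{enumerate}
\item for general $b\in B$, the sheaf $E_b$ is an Ulrich bundle of rank $3$;
\item there is a point $b_0\in B$ such that
\[E_{b_0}=\II_{\ell_1}(1)\oplus\II_{\ell_2}(1)\oplus\II_{\ell_3}(1)\]
for three pairwise disjoint lines $\ell_1,\ell_2,\ell_3\subset X_{b_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a general $X$ and a general line $\ell\subset X$. Then $(X,\ell,\ell')\in T$ for a general line $\ell'$, that is, for a general $N\in\Pic^0(\Gamma)$. By Theorem \ref{thm:CKL}, some point of $B$ corresponds to an Ulrich bundle. Being Ulrich is an open condition and $B$ is irreducible, so (1) holds.

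For (2), take three general line bundles $N_1,N_2,N_3$ of degree $0$. Their direct sum is semistable and has general determinant. It is sent by $\Phi$ to the sum of the ideal sheaves of three general lines, which are pairwise disjoint. The sheaves $\II_{\ell_j}(1)$ have no higher cohomology, so we get a point of $B$.

Finally, $B$ is open in a vector bundle over $T$, and the projection from $\ell$ is a birational map from $X$ to $\P^3$.
\end{proof}

Since the $E_b$ have no higher cohomology, the spaces $H^0(E_b)$ form a vector bundle of rank $12$ on $B$. Thus we are in the setting of Proposition \ref{prop:criterion}, and condition (a) holds with $k=\Q$.

\subsection{The curves}

The following lemma is the correspondence between Ulrich bundles and curves considered in \cite{CKL}. We include the proof, since we need its details.

\begin{lem}\label{lem:curve}
Let $E$ be an Ulrich bundle of rank $3$ on $X$ and let $s\colon\OO_X^{\oplus2}\to E$ be general. Then $Z_s$ maps isomorphically onto a smooth connected curve $C\subset X$ of genus $12$ and degree $15$. The restrictions $H^0(\OO_X(m))\to H^0(\OO_C(m))$ are bijective for $m=1,2$. The line bundle $A=\omega_C(-1)$ is a complete base point free pencil of degree $7$, and $(E,s)\cong(E_C,s_C)$.
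\end{lem}

\begin{proof}
As $E$ is globally generated, $Z_s$ is smooth of pure dimension $1$ (or empty), and $s$ has rank at least $1$ everywhere. So $Z_s$ is isomorphic to the dependency locus $C\subset X$, and we have an exact sequence
\begin{equation}\label{eq:ulrich}
0\to\OO_X^{\oplus2}\xrightarrow{\;s\;}E\to\II_C(3)\to0.
\end{equation}
For $j=1,2,3$ the Ulrich condition gives
\[H^i(\II_C(3-j))\cong H^{i+1}(\OO_X(-j))^{\oplus2}.\]
Hence $\II_C(2)$ has no cohomology, while $\II_C(1)$ and $\II_C$ only have $H^2$, of dimension $2$ and $12$ respectively. It follows that $C$ is connected of genus $12$ and that the two restriction maps are bijective. Moreover, $h^0(\OO_C(1))=6$ and $h^1(\OO_C(1))=2$. By Riemann--Roch, $\deg C=15$, so $\deg A=7$ and $h^0(A)=2$.

The dual of \eqref{eq:ulrich} gives a surjection $\OO_X^{\oplus2}\to A$, so $A$ is base point free. Since $H^0(E^\vee)=H^3(E(-2))^*=0$, the connecting map $\C^2\to\Ext^1(\II_C(3),\OO_X)\cong H^0(A)$ is injective, hence bijective. Therefore \eqref{eq:ulrich} is the universal extension \eqref{eq:univ}.
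\end{proof}

Let $\WW$ be the moduli space of pairs $(C,A)$, where $C$ is a smooth curve of genus $12$ and $A$ is a complete base point free pencil of degree $7$. It is irreducible by \cite{AC}. It dominates $\MM_{12}$, because the general curve of genus $12$ has gonality $7$. By Lemma \ref{lem:B}(1) and Lemma \ref{lem:curve}, the set $\SS^\circ$ is not empty and there is a rational map $\SS^\circ\dashrightarrow\WW$.

\begin{prop}\label{prop:dominant}
The map $\SS^\circ\dashrightarrow\WW$ is dominant. In particular, $\SS^\circ$ dominates $\MM_{12}$.
\end{prop}

\begin{proof}
Let $(b,s)\in\SS^\circ$ be general, with associated pair $(C,A)$, and let $(X,\ell,\ell')$ be the image of $b$ in $T$. As $\WW$ is irreducible, it suffices to show that every small analytic deformation $(C',A')$ of $(C,A)$ comes from $\SS^\circ$.

The line bundle $\omega_{C'}\otimes A'^{-1}$ has six sections and embeds $C'$ in $\P^5$ as a small deformation of $C$. By Lemma \ref{lem:curve}, the restriction of quadrics of $\P^5$ to $C$ is surjective onto the $19$-dimensional space $H^0(\OO_C(2))$. The same then holds for $C'$. So $C'$ lies on exactly a pencil of quadrics, whose base locus $X'$ is a small deformation of $X$, and is thus smooth.

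The extension \eqref{eq:univ} for $C'\subset X'$ is a small deformation of the one for $C\subset X$. Hence $E_{C'}$ is a small deformation of $E_C\cong E_b$, and it is an Ulrich bundle. In particular, $E_{C'}(-1)\in\Ku(X')$.

By Theorem \ref{thm:BO}, the lines on these threefolds form a smooth family of abelian surfaces. So $\ell$ deforms to a line on $X'$, which we use to normalize the equivalence $\Phi'$ for $X'$. The object $G'=\Phi'^{-1}(E_{C'}(-1))$ is a small deformation of the semistable bundle $\Phi^{-1}(E_b(-1))$. Thus it is a semistable bundle of rank $3$ and degree $0$. Its determinant corresponds to a line on $X'$ close to $\ell'$, so the resulting triple lies in $T$.

We saw that $G'$ is an extension of the form \eqref{eq:ext}. Therefore $(X',E_{C'})\cong(X_{b'},E_{b'})$ for some $b'\in B$, and $(b',s_{C'})$ is a point of $\SS^\circ$ giving $(C',A')$.
\end{proof}

\subsection{Seven points on a split object}

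We now work at the point $b_0$ of Lemma \ref{lem:B}(2). We write $X=X_{b_0}$ and
\[Y=\YY_{b_0}=\bigl(X\setminus(\ell_1\cup\ell_2\cup\ell_3)\bigr)\times\P^1,\qquad W_j=H^0(\II_{\ell_j}(1))\otimes H^0(\OO_{\P^1}(1)).\]
Each $W_j$ is a base point free linear system of vector space dimension $8$ on $Y$. It defines a morphism
\[f_j\colon Y\to\P^3\times\P^1\subset\P^7,\]
which is birational onto the Segre variety, since the projection from $\ell_j$ is birational.

An element of $H^0(E_{b_0})^{\oplus2}$ is a triple $s=(a_1,a_2,a_3)$ with $a_j\in W_j$. The map \eqref{eq:ev} is the direct sum of the three evaluation maps $W_j\to\C^n$. So it is surjective if and only if, for each $j$, the points $f_j(y_1),\dots,f_j(y_n)$ are linearly independent.

\begin{prop}\label{prop:split}
For general $s=(a_1,a_2,a_3)$, the scheme
\[\Sigma=\{a_1=a_2=a_3=0\}\subset Y\]
is a smooth irreducible curve, and $f_j(\Sigma)$ spans a hyperplane of $\P^7$ for $j=1,2,3$. Consequently, seven general points of $\Sigma$ satisfy condition \textup{(c)} of Proposition \ref{prop:criterion}.
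\end{prop}

\begin{proof}
Let $U\subset Y$ be a dense open subset on which the three maps $f_j$ are injective. We apply Bertini's theorem three times. The divisor $\{a_1=0\}$ is smooth and irreducible, and it meets $U$. Its image under $f_2$ has dimension $3$, so the surface
\[S=\{a_1=a_2=0\}\]
is smooth and irreducible, and it meets $U$. Then $f_3(S)$ is a surface, and $\Sigma$ is a smooth irreducible curve.

We claim that $f_3(S)$ spans $\P^7$. For $t\in\P^1$, we regard $a_j(t)$ as a linear form on $\P^5$ vanishing on $\ell_j$, and we set
\[\Pi_t=\{a_1(t)=a_2(t)=0\}\subset\P^5.\]
For general $t$, the forms $a_1(t)$ and $a_2(t)$ are general among those vanishing on $\ell_1$ and on $\ell_2$ respectively. The three lines are pairwise disjoint. Hence $\Pi_t$ is a $\P^3$ which is disjoint from $\ell_3$ and contains neither $\ell_1$ nor $\ell_2$.

Away from its finitely many points on the lines, $X\cap\Pi_t$ is the fiber $S_t$ of $S\to\P^1$, which is a smooth curve. So $X\cap\Pi_t$ is a reduced complete intersection of two quadrics in $\Pi_t$, in which $S_t$ is dense. In particular, $S_t$ spans $\Pi_t$.

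Now suppose that $a\in W_3$ vanishes on $S$. For general $t$, the linear form $a(t)$ vanishes on $\Pi_t$ and on $\ell_3$, which together span $\P^5$. So $a(t)=0$ for general $t$, and $a=0$. This proves the claim.

The closure of $f_3(S)$ is thus an irreducible nondegenerate surface in $\P^7$. Its section by the general hyperplane $\{a_3=0\}$ is irreducible and spans this hyperplane, and $f_3(\Sigma)$ is dense in it. This is the statement for $j=3$. The roles of the three lines are symmetric, so it holds for $j=1,2$ as well.

Finally, $\Sigma$ is irreducible and $f_j(\Sigma)$ spans a $\P^6$. Hence seven general points of $\Sigma$ have linearly independent images under each $f_j$, and \eqref{eq:ev} is surjective. The section $s$ vanishes transversally at these points, because $\Sigma$ is smooth of codimension $3$ as a scheme.
\end{proof}

\subsection{The moduli space}

We can now conclude. The argument also keeps track of the pencil of degree $7$.

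\begin{thm}\label{thm:12}
For $n\leq7$, the moduli space of tuples $(C,A,p_1,\dots,p_n)$, with $(C,A)\in\WW$ and $p_i\in C$, is unirational over $\Q$. In particular, $\MM_{12,n}$ is unirational over $\Q$.
\end{thm}

\begin{proof}
It is enough to treat $n=7$. Conditions (a), (b) and (c) of Proposition \ref{prop:criterion} hold by Lemma \ref{lem:B}, Proposition \ref{prop:dominant} and Proposition \ref{prop:split}, respectively. So $\ZZ_7^\circ$ is unirational over $\Q$. By Proposition \ref{prop:dominant}, it dominates the space in the statement.
\end{proof}

\section{Space curves and pointed curves of genus thirteen}\label{sec:13}

In this section we prove Theorem \ref{thm:main13}, using Proposition \ref{prop:criterion} with $X=\P^3$, $r=3$ and $n=4$. No specialization is needed here: condition (c) follows from B\'ezout's theorem on the curve itself.

Let $\HH$ be the component of the Hilbert scheme of curves of degree $13$ and genus $13$ in $\P^3$ which dominates $\MM_{13}$. We use two known results.
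\begin{enumerate}
\item[(i)] The variety $\HH$ is unirational (Chang and Ran \cite{CR}).
\item[(ii)] The general curve $C\in\HH$ has maximal rank (see \cite{Lar}). As $h^0(\OO_{\P^3}(4))=35<40=h^0(\OO_C(4))$, it lies on no surface of degree at most $4$.
\end{enumerate}

A general curve of genus $13$ has no $g^4_{13}$ and no $g^2_{10}$. Hence, for general $C\in\HH$, the line bundle $A=\omega_C(-1)$ of degree $11$ has exactly three sections and is globally generated. By Section \ref{sec:serre} we get a vector bundle $E_C$ of rank $4$ with
\begin{equation}\label{eq:13}
0\to V^*\otimes\OO_{\P^3}\xrightarrow{\;s_C\;}E_C\to\II_C(5)\to0,\qquad\dim V=3.
\end{equation}
We also have $h^0(\II_C(5))\geq56-53=3$. We fix a three-dimensional subspace $Q\subset H^0(\II_C(5))$.

\begin{lem}\label{lem:quintics}
For a general point $p\in C$, there is a unique quintic $q_p\in Q$, up to scalar, which is singular at $p$. The quintics $q_p$ associated to three general points span $Q$.
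\end{lem}

\begin{proof}
Let $Q'\subset Q$ be any two-dimensional subspace. By (ii), every quintic containing $C$ is reduced and irreducible. So the base scheme of $Q'$ is a complete intersection curve of degree $25$.

Consider the map $Q'\otimes\OO_C\to N_C^\vee(5)$ to the twisted conormal bundle. If it had rank at most $1$ at the general point of $C$, the base scheme would have multiplicity at least $2$ along $C$. This is impossible, since $2\cdot13>25$. Therefore, for each $Q'$, this map is an isomorphism at the general point of $C$.

It follows that $Q\to N_C^\vee(5)_p$ is surjective for general $p$, and its kernel is a line $\langle q_p\rangle$. It also follows that no subspace $Q'$ contains $q_p$ for all general $p$. As $C$ is irreducible, three general points give a basis of $Q$.
\end{proof}

\begin{prop}\label{prop:four}
Let $p_1,\dots,p_4$ be general points of $C$, and set $y_i=(p_i,t_{p_i})\in Z_{s_C}$. Then the evaluation map \eqref{eq:ev} for $E_C$ at $y_1,\dots,y_4$ is surjective.
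\end{prop}

\begin{proof}
Let $W\subset H^0(E_C)$ be the preimage of $Q$. By \eqref{eq:13} it has dimension $6$. We identify $V^*$ with a subspace of $W$ via $s_C$, so that $W/V^*=Q$.

For $p\in C$, the fiber of \eqref{eq:13} gives an exact sequence
\[0\to V^*/t_p\to(E_C)_p\to N_C^\vee(5)_p\to0.\]
By Lemma \ref{lem:quintics}, for general $p$ the map $W\to(E_C)_p$ is surjective. Its kernel $K_p$ has dimension $2$, contains $t_p$, and maps onto $\langle q_p\rangle\subset Q$.

The image of $C$ under $|A|$ is a nondegenerate plane curve. So we can choose generators $e_i$ of $t_{p_i}$ such that $e_1,e_2,e_3$ is a basis of $V^*$ and $e_4=e_1+e_2+e_3$. The sum $K_{p_1}+K_{p_2}+K_{p_3}$ contains $V^*$, and it surjects onto $Q$ by Lemma \ref{lem:quintics}. Comparing dimensions, we get
\begin{equation}\label{eq:sum}
W=K_{p_1}\oplus K_{p_2}\oplus K_{p_3}.
\end{equation}

The restriction of \eqref{eq:ev} to $\Hom(V^*,W)$ is the map
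\[\Hom(V^*,W)\to\bigoplus_{i=1}^4W/K_{p_i},\qquad s\mapsto(s(e_i))_{i}.\]
Its kernel consists of the triples $(w_1,w_2,w_3)\in K_{p_1}\times K_{p_2}\times K_{p_3}$ with $w_1+w_2+w_3\in K_{p_4}$. By \eqref{eq:sum}, it is isomorphic to $K_{p_4}$. Hence the map has rank $18-2=16$, which is the dimension of the target.
\end{proof}

\begin{thm}\label{thm:13}
The moduli space $\MM_{13,n}$ is unirational for $n\leq4$.
\end{thm}

\begin{proof}
Let $B$ be a dense open subset of $\HH$ and $\XX=B\times\P^3$. After shrinking $B$, we may assume that the spaces $V$ form a trivial bundle, that the extensions \eqref{eq:13} fit into a family $\EE$, and that the pushforward of $\EE$ is locally free and commutes with base change.

Condition (a) of Proposition \ref{prop:criterion} holds by (i). Condition (b) holds because $\SS^\circ$ contains the points $(C,s_C)$ for $C\in B$, and $Z_{s_C}\cong C$. At such a point, $s_C$ vanishes transversally along $Z_{s_C}$, which is smooth of the expected dimension. So condition (c), with $n=4$, follows from Proposition \ref{prop:four}. The cases $n<4$ follow by forgetting points.
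\end{proof}

\begin{rmk}\label{rmk:limit}
In genus $12$ we impose $3n$ linear conditions on a space of dimension $24$. In genus $13$ we impose $4n$ conditions on a space of dimension $18$. Condition (c) requires a nonzero solution together with independent conditions, which forces $n\leq7$ and $n\leq4$ respectively. So these two families give no information on $\MM_{12,8}$ or $\MM_{13,5}$.
\end{rmk}

\section{Applications}\label{sec:appl}

We end with two consequences of Theorem \ref{thm:12} and Theorem \ref{thm:13}, one geometric and one arithmetic.

\subsection{Hilbert schemes of curves}

For $d=2g-2-n$ and $m=g-1-n\geq3$, we denote by $\HH_{d,g,m}$ the component of the Hilbert scheme of curves of degree $d$ and genus $g$ in $\P^m$ which dominates $\MM_g$. Its general member is a general curve $C$ embedded by $\omega_C(-p_1-\dots-p_n)$, for general points $p_i\in C$.

\begin{cor}\label{cor:hilb}
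The varieties $\HH_{15,12,4}$, $\HH_{16,12,5}$ and $\HH_{20,13,8}$ are unirational.
\end{cor}

\begin{proof}
These are the cases $(g,n)=(12,7)$, $(12,6)$ and $(13,4)$. By Theorem \ref{thm:12} and Theorem \ref{thm:13}, there is a family of $n$-pointed curves over a rational variety which dominates $\MM_{g,n}$. Over a dense open subset, the spaces $H^0(\omega_C(-p_1-\dots-p_n))$ form a vector bundle. Its frame bundle is rational and dominates $\HH_{d,g,m}$.
\end{proof}

\subsection{Curves with rational points}

Here we use that the parametrization in genus $12$ is defined over $\Q$.

\begin{cor}\label{cor:arith}
The pointed curves $(C,p_1,\dots,p_7)$ of genus $12$ defined over $\Q$, whose Jacobian has Mordell--Weil rank at least $7$, are Zariski dense in $\MM_{12,7}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:12}, there is a family of pointed curves over an open subset $U$ of an affine space over $\Q$ which dominates $\MM_{12,7}$.

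The seven degree zero classes $22p_i-K_C$ are linearly independent in the Jacobian of the generic fiber. Otherwise, a nontrivial relation would hold for all curves and all choices of points. Moving one of the points alone, we would find that a nonzero multiple of the Abel--Jacobi map is constant, which is absurd.

By N\'eron's specialization theorem (see \cite[Section 11.1]{Serre}), the classes remain independent for all $u\in U(\Q)$ outside a thin set. The complement of a thin set is Zariski dense in $U$ by Hilbert's irreducibility theorem, and the statement follows.
\end{proof}

\end{document}
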